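# DIFFERENCE ALGEBRAIC CASE OF DWORK'S CONJECTURE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In this paper, we show that Dwork's conjecture remains true when overconvergence is replaced by a much weaker algebraic condition. The conjecture [4] was proved by Wan [19][20]: the pure slope L-functions of a finite rank overconvergent $\sigma$-module are $p$-adic meromorphic. We keep his setting, which is recalled in section 2. Thus we have rings
$$A\subset A_\infty\subset A_c\subset A_0$$
of overconvergent, $\infty\log$-convergent, $c\log$-convergent and convergent functions, and a Frobenius lifting $\sigma$. An element $f\in A_0$ is **difference algebraic** over a subring $B$ if
$$P(f,f^\sigma,\cdots,f^{\sigma^r})=0$$
for some $r$ and some non-zero polynomial $P$ over $B$. We prove the following.

**Theorem 1.1.** *Let $X$ be a smooth connected affine variety over $\mathbf F_q$ and let $0<c\le\infty$. Let $(M,\phi)$ be a finite rank $\sigma$-module over $A_0$. Assume that, in some basis, every entry of the matrix of $\phi$ is difference algebraic over $A_c$. Then, for every rational number $s$, the function $L_s(\phi,T)$ is meromorphic in the disk $|T|_\pi<p^{s+c}$. In particular, it is meromorphic everywhere if the entries are difference algebraic over $A$.*

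Wan's theorem is the case of the equations $f-a=0$ with $a\in A$. In Theorem 1.1, the equations may have any order and degree, and may degenerate along subvarieties. The module need not be ordinary or injective. The radius is best possible for every finite $c$ (section 8).

Some hypothesis is necessary. Katz [11] conjectured meromorphy for all convergent F-crystals, and Wan [17] disproved this. The known sufficient conditions on the Frobenius matrix concern the decay of its coefficients. Logarithmic decay was introduced by Dwork and Sperber [5]. For $c\log$-convergent matrices, the radius $p^c$ was obtained in [17] for the total L-function. It was obtained in [18] for rank one pieces of ordinary modules on a torus with $\sigma(X_i)=X_i^q$. Wan notes in the introduction of [20] that his results for general $\sigma$ do not reach this analytic range. The equations $f-a=0$ with $a\in A_c$ now give that range in every rank and slope, for every $X$ and $\sigma$.

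Later work went in other directions. Emerton and Kisin [6] treated the closed unit disk for arbitrary $p$-adic sheaves. Grosse-Klönne [8] extended Wan's results over weight space and decomposed ordinary overconvergent modules in a Grothendieck group of nuclear modules. Haessig [9] simplified the rank one case.

Our condition is not a decay condition. For $\sigma(X)=X^q$, the series $f=\sum\pi^kX^{q^k}$ decays like one of the counterexamples in [17]. It satisfies $f=X+\pi f^\sigma$, so Theorem 1.1 applies to it with $c=\infty$. The unit root part of an ordinary overconvergent $\phi$ with $\det\phi\ne0$ is also difference algebraic over $A$, because the Riccati equation (7.1) defining it expresses $t^\sigma$ rationally in $t$. So the passage to the unit root part, which destroys overconvergence, stays within our hypothesis.

The proof is organized around a ring $B_c$ of *regular* elements. Sections 2 and 3 contain the necessary estimates and a calculus of contracting systems of equations. In section 4, we define $B_c$ by a compactness condition on Dwork operators and show that its elements are those obtained from such systems. Section 5 completes the proof of the following result.

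**Theorem 1.2.** *The set $B_c$ is a $\sigma$-stable ring with $A_c\subset B_c\subset A_0$. Every element of $A_0$ which is difference algebraic over $B_c$ lies in $B_c$.*

This is a $p$-adic analogue of Christol's theorem [2] that an algebraic power series over a finite field has a finite orbit under the Cartier operators. The word "regular" is borrowed from Allouche and Shallit [1].

In section 6, we prove a trace formula for systems involving both $\sigma$ and $\sigma^{-1}$. The inverse is needed because a Newton stratum of $X$ need not have a $\sigma$-stable lifting. The formula combines Dwork's trace formula [3] with Good's form of Lagrange inversion [7], in the spirit of Rugh's work [15] on hyperbolic analytic maps. Its passage to the limit follows Wan's limiting approach [18]. Section 7 carries out the slope decomposition on each stratum and proves

**Theorem 1.3.** *Let $\phi$ be a finite rank $\sigma$-module whose matrix has entries in $B_c$. For every constructible subset $V\subset X$ and every rational $s$, the function $L_s(\phi/V,T)$ is meromorphic in $|T|_\pi<p^{s+c}$.*

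Theorem 1.1 follows at once from Theorems 1.2 and 1.3. Section 8 treats higher powers of $\phi$ and the sharpness of the radius.

## 2. $\sigma$-modules and Dwork operators

Let $K$ be a finite extension of $\mathbf Q_p$ with ring of integers $R$, uniformizer $\pi$ and residue field $\mathbf F_q$. Let $A$ be an $R$-flat quotient of the overconvergent ring $R[X]^\dagger=R[X_1,\cdots,X_n]^\dagger$ whose reduction is the coordinate ring of $X$. Let $\sigma$ be an $R$-algebra endomorphism of $A$ lifting the $q$-th power map. We use two standard facts, see [19, sections 2 and 9]. The ring $A$ is finite projective over $\sigma(A)$. The map $\sigma$ lifts to $R[X]^\dagger$, with $\sigma(X_i)=X_i^q+\pi h_i$.

Let $A_0$ be the $\pi$-adic completion of $A$. We write $v$ for the $\pi$-adic valuation, with $v(\pi)=1$ and $|\cdot|_\pi=p^{-v}$. The valuation of a vector, matrix or family is the infimum over its entries. The ring $A_c\subset A_0$ is the image of the ring of series $\sum a_uX^u$ over $R$ with
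$$\liminf_{|u|\to\infty}\frac{v(a_u)}{\log_q|u|}\ge c.$$

We fix compatible roots $\pi^{1/N}$. Whenever a rational power of $\pi$ is needed, we replace $R$ by some $R[\pi^{1/N}]$ without renormalizing $v$. The objects required in our definitions need only exist after such an extension. Each argument uses a single finite extension, so $v$ stays discrete. The maximal ideal of the current ring $R$ is denoted by $\mathfrak m$.

A $\sigma$-module $(M,\phi)$ is a finite free $A_0$-module with a $\sigma$-linear endomorphism. Let $F$ be its matrix. A closed point $\bar x$ of degree $d$ has a Teichmüller lifting $x:A_0\to R_d$, characterized by $x\circ\sigma^d=x$. Here $R_d/R$ is unramified of degree $d$. For a constructible set $V\subset X$, put
$$L_s(\phi/V,T)=\prod_{\bar x\in V}\ \prod_{v(\alpha)=ds}\frac1{1-\alpha T^d},\tag{2.1}$$
where $\alpha$ runs over the eigenvalues of $x(FF^\sigma\cdots F^{\sigma^{d-1}})$. Without the condition on $v(\alpha)$, we get the total L-function $L(\phi/V,T)$. We omit $V$ when $V=X$.

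For $\epsilon>0$, put
$$v_\epsilon\Big(\sum a_uX^u\Big)=\inf_u\,(v(a_u)-\epsilon|u|).$$
For $f\in A\otimes K$, let $v_\epsilon(f)$ be the supremum of $v_\epsilon$ over all lifts of $f$. On the rest of $A_0\otimes K$, put $v_\epsilon=-\infty$. Then $v_\epsilon\le v$, the function $v_\epsilon$ increases as $\epsilon$ decreases, and $v_\epsilon(fg)\ge v_\epsilon(f)+v_\epsilon(g)$. A set is **uniformly overconvergent** if some $v_\epsilon$ is bounded below on it.

**Lemma 2.1.** *Each ball $\{v_\epsilon\ge t\}$ is compact for $v$ and for every $v_{\epsilon'}$ with $\epsilon'<\epsilon$. For each real $M$, the function $\min(v_\epsilon,M)$ tends to $\min(v,M)$ as $\epsilon\to0$, uniformly on any uniformly overconvergent set.*

*Proof.* In $R[X]^\dagger\otimes K$, the ball is a product of compact disks, and both $v$ and $v_{\epsilon'}$ induce the product topology. Hence the supremum over lifts is attained, and the ball in $A\otimes K$ is the image of this product. It is therefore compact for both topologies, and they agree on it. Each $f\in A\otimes K$ has an overconvergent lift of the same valuation, so $v_\epsilon(f)\to v(f)$. Dini's theorem gives the uniformity. □

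A **Dwork operator** on $A^h$ is an $R$-linear endomorphism $\Lambda$ with $\Lambda(a^\sigma f)=a\Lambda(f)$ for $a\in A$. It extends to $(A_0\otimes K)^h$ and does not decrease $v$. By projectivity, we can fix finitely many $e_i\in A$ and Dwork operators $\Lambda_i$ on $A$ such that
$$f=\sum_ie_i\,(\Lambda_if)^\sigma\quad\text{for all }f.\tag{2.2}$$
The next estimate is a version of Monsky's [14].

**Lemma 2.2.** *Given finitely many Dwork operators on $A^h$, there are $d,\epsilon_0>0$ such that every product $\Theta$ of $k$ of them satisfies*
$$v_\epsilon(\Theta f)\ge v_{\epsilon/q^k}(f)-d\epsilon\qquad(0<\epsilon\le\epsilon_0).$$
*Also, $\sigma$ preserves uniform overconvergence.*

*Proof.* For small $\epsilon$, we have $v_{\epsilon/q}(\pi h_i)\ge1/2$. This gives $v_{\epsilon/q}(f^\sigma)\ge v_\epsilon(f)$. It also shows that the linear map
$$X^{u+qu'}\longmapsto X^u\sigma(X^{u'})\qquad(0\le u_i<q)$$
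differs from the identity by a map raising $v_{\epsilon/q}$ by at least $1/2$. It is therefore an isometric automorphism. So each series $f$ can be written as $\sum_uX^uf_u^\sigma$ with $v_\epsilon(f_u)\ge v_{\epsilon/q}(f)$.

For a Dwork operator $\Lambda$ on $A$, we get $\Lambda f=\sum_u\Lambda(X^u)f_u$. The finitely many elements $\Lambda(X^u)\in A$ satisfy $v_\epsilon\ge-d'\epsilon$ for some $d'$ and all small $\epsilon$. An operator on $A^h$ is a matrix of such operators. This proves the case $k=1$ with constant $d'$, and iteration gives the general case with $d=2d'$. □

**Lemma 2.3.** *Let $\Theta$ be a Dwork operator on $A^h$. There is an $R$-linear map $\Gamma:A_0^h\to A_0^h$ with $v_\epsilon(\Gamma g)\ge v_\epsilon(g)-d\epsilon$ for $\epsilon\le\epsilon_0$, such that for $f,g\in A_0^h$,*
$$f=\Theta f+g\ \Longrightarrow\ f-\Gamma g\in A^h.$$

*Proof.* For $g\in A^h$, the orbit $\Theta^kg$ is uniformly overconvergent by Lemma 2.2. Modulo any $\pi^M$, it is therefore finite and eventually periodic. By density, the last statement holds for $g\in A_0^h$. Thus the limits
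$$\Pi=\lim_N\Theta^{N!},\qquad\Gamma=\lim_N\sum_{0\le k<N!}\Theta^k$$
exist pointwise. For the second, note that two late partial sums differ modulo $\pi^M$ by a number of full periods divisible by $\pi^M$.

Balls are closed, so $\Gamma$ satisfies the estimate. Likewise, Lemma 2.2 gives $v_{\epsilon_0}(\Pi f)\ge-1-d\epsilon_0$ on $A^h$, and hence on $A_0^h$ by continuity. Finally, $f=\Theta f+g$ implies $f=\Pi f+\Gamma g$. □

## 3. Contracting systems

Let $W_n$ be the $\pi$-adic completion of $\bigcup_NR[x_1^{1/q^N},\cdots,x_n^{1/q^N}]$, with the $R$-linear automorphism $\sigma(x_i)=x_i^q$. A subset of $W_n\otimes K$ is called uniformly overconvergent if its image under some $\sigma^N$ is uniformly overconvergent in $R[x]^\dagger\otimes K$. We treat two cases together:

- the **one-sided** case, where $\Omega=A_0$ and $y^*=y^\sigma$;
- the **two-sided** case, where $\Omega=W_n$ and $y^*=(y^{\sigma^{-1}},y^\sigma)$.

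By a **series**, we mean a power series over $\Omega\otimes K$ in an arbitrary set of variables $Z_j$, having only finitely many coefficients of valuation less than any given number. The functions $v$, $v_\epsilon$ and the notion of uniform overconvergence are applied to a family of series through the set of all its coefficients. For families $H,H'$ of series over $\Omega$, we have
$$v(G\circ H-G\circ H')\ge v(G)+v(H-H'),$$
$$v_\epsilon(G\circ H)\ge v_\epsilon(G)\quad\text{if }v_\epsilon(H)\ge0.\tag{3.1}$$
By Lemma 2.1, if $G$ and $H$ are uniformly overconvergent and $v(H)>0$, then $G\circ H$ is uniformly overconvergent. We use this repeatedly.

**Definition 3.1.** Let $b>0$ be rational. A **system of level $b$** is a uniformly overconvergent family $Q=(Q_j)_{j\in J}$ of series with $v(Q)>0$, and with $v(Q_j)\ge b$ for all but finitely many $j$. Its solution is the unique $y\in\Omega^J$ with
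$$y=Q(y^*).$$
An element of $\Omega$ is **$b$-presented** if it equals $G(y)$ for such a solution $y$ and a uniformly overconvergent series $G$.

The index set $J$ is arbitrary. The solution exists and is unique by (3.1). The disjoint union of two systems of level $b$ is again one.

**Lemma 3.2.** (i) *Given $b$-presented elements $f_1,\cdots,f_m$ and a rational $M>0$, there is one system of level $b$ such that $f_i=a_i+\pi^My_i$, where the $a_i\in\Omega$ are overconvergent and the $y_i$ are coordinates of its solution.*

(ii) *The $b$-presented elements form a $\sigma$-stable ring $\mathcal P$. We have $(\mathcal P\otimes K)\cap\Omega=\mathcal P$ and $1+\mathfrak m\mathcal P\subset\mathcal P^\times$.*

*Proof.* (i) Write $f_i=G_i(y)$ with a common system $Q$, and choose $L>0$ with $L+v(G_i)>M$ for all $i$. Let $a$ be the $N$-th iterate of $t\mapsto Q(t^*)$, starting from $0$. It is uniformly overconvergent, and $v(a)>0$. For large $N$, both $y-a$ and $Q(a^*)-a$ have valuation at least $L+b$. Then $y=a+\pi^L\tilde y$, where $\tilde y$ solves
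$$\tilde Q(Z)=\pi^{-L}\big(Q(a^*+\pi^LZ)-a\big).$$
This system has level $b$, since $v(\tilde Q_j)\ge\min(v(Q_j),b)$. Put $a_i=G_i(a)$ and adjoin the equations
$$y_i=\pi^{-M}\big(G_i(a+\pi^L\tilde Q(\tilde y^*))-G_i(a)\big).$$

(ii) The ring property and the stated equality follow from the definition. Write $f=a+\pi y_1$. Adjoining the equation $y_0=\pi y_1^\sigma$ presents $f^\sigma$. If $v(f)>0$, then $v(a)>0$, and the uniformly overconvergent series $\sum_k(-a-\pi Z_1)^k$ presents $(1+f)^{-1}$. □

**Lemma 3.3.** *Let $E_1,E_2,E_3$ be matrices over $\mathfrak m\mathcal P$ and let $E_4$ be a matrix over $\mathcal P$, of compatible sizes. Then the equation*
$$t=(E_1+E_2t^\sigma)(I+E_3t^\sigma)^{-1}E_4$$
*has a solution over $\mathfrak m\mathcal P$.*

*Proof.* By Lemma 3.2, write the entries of the $E_i$ as $a+\pi Q_j(y^*)$. Expand the inverse as a geometric series. The right side becomes a matrix of uniformly overconvergent series in $y^*$ and $t^\sigma$, of positive valuation. Adjoin these finitely many equations to $Q$. □

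In the two-sided case, we write $H_n\subset W_n$ for the ring $\mathcal P$.

**Lemma 3.4.** *Let $\Sigma_1,\cdots,\Sigma_m\in R[X_1,\cdots,X_m]^\dagger$ satisfy $\Sigma_i\equiv X_i^q\pmod\pi$. Every element of $(W_n/\mathfrak mW_n)^m$ has a unique lift $\xi\in W_n^m$ with $\xi^\sigma=\Sigma(\xi)$, and $\xi\in H_n^m$. In particular, $H_n$ contains the Teichmüller representative $[\bar g]$ of every $\bar g\in W_n/\mathfrak mW_n$.*

*Proof.* The partial derivatives of $\Sigma$ are divisible by $\pi$. So $\xi\mapsto\Sigma(\xi^{\sigma^{-1}})$ is a contraction of each residue class. Choose a vector $g$ of polynomials in some $x^{1/q^N}$ with $g\equiv\xi\pmod{\pi^2}$, and write $\xi=g+\pi y$. Then
$$y=\pi^{-1}\big(\Sigma(g^{\sigma^{-1}}+\pi y^{\sigma^{-1}})-g\big)$$
is a finite system of positive valuation. It is uniformly overconvergent because $\Sigma$ is overconvergent and $g$ is polynomial. The last assertion is the case $\Sigma=X^q$. □

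## 4. Regular elements

In this section and the next, all systems are one-sided. We give a description of presented elements which can be checked on an open subset of $X$.

**Definition 4.1.** A **$b$-module** is a compact $R$-submodule $S$ of $A_0\otimes K$ such that each $\Lambda_i(S)$ is covered by finitely many translates of $\pi^bS$. An element of $A_0$ is **$b$-regular** if it lies in a $b$-module. Let $B_c$ be the set of elements which are $b$-regular for all rational $0<b<c$.

Finite sums and scalar multiples of $b$-modules are $b$-modules. A closed subgroup of a compact group has finite index exactly when it is open. Hence a compact submodule $S$ is a $b$-module if and only if, for some $M$,
$$\Lambda_i(S\cap\pi^MA_0)\subset\pi^bS\quad\text{for all }i.\tag{4.1}$$
This is a $p$-adic form of the inequality of Ionescu Tulcea and Marinescu [10].

Call a $b$-module **normalized** if it lies in $A_0$ and is stable under the $\Lambda_i$. For $L\ge\max(M,0)$, the module $S^\sharp=\pi^{-L}S\cap A_0$ is normalized and contains $S\cap A_0$. Indeed, (4.1) gives $\Lambda_iS^\sharp\subset\pi^{b-L}S$. It follows that $\Lambda_iS^\sharp\subset S^\sharp$ and $\Lambda_i(S^\sharp\cap\pi^bA_0)\subset\pi^bS^\sharp$.

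Let $X'\subset X$ be a non-empty principal open subset, and let $A'$ be the weak completion of the corresponding localization of $A$. The map $\sigma$ extends to $A'$. We have $A'=A\otimes_{\sigma(A)}\sigma(A')$, since both sides are finite projective over $\sigma(A')$ and they agree modulo $\pi$. So the $\Lambda_i$ extend to $A'$, and (2.2) remains valid.

**Lemma 4.2.** (i) *For $\epsilon\le\epsilon_0$, each ball $\{v_\epsilon\ge t\}$ is a $b$-module for every $b$.*

(ii) *We have $A_c\subset B_c$.*

(iii) *An element of $A_0$ which is $b$-regular over $X'$ is $b$-regular over $X$.*

*Proof.* (i) The ball is compact for $v_{\epsilon/q}$. By Lemma 2.2, its image under $\Lambda_i$ is compact for $v_\epsilon$.

(ii) Fix $\epsilon\le\min(\epsilon_0,1)$ and put $C_k=\{v_{\epsilon/q^k}\ge-2d\epsilon/q^k\}$. Lemma 2.2 gives $\Lambda_iC_k\subset C_{k-1}$ for $k\ge1$. The module
$$S=\Big\{\sum_{k\ge0}\pi^{bk}g_k:\ g_k\in C_k\Big\}$$
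is compact, and $\Lambda_iS\subset\Lambda_iC_0+\pi^bS$. By (i), it is a $b$-module. Now $C_k$ contains every polynomial over $\pi R$ of degree at most $q^k$. So, for $b<c$, each element of $A_c$ has a non-zero scalar multiple in $S$.

(iii) The space $A_0\otimes K$ is closed in $A'_0\otimes K$ and stable under the $\Lambda_i$. Intersecting with it preserves compactness and (4.1). □

**Theorem 4.3.** (i) *Every $b$-regular element has the form $\pi^{-2b}(y_1+y_2)$, where $y_1,y_2$ are coordinates of the solution of a system of level $b$. The system can be chosen to consist of polynomials of degree at most one, with only finitely many distinct coefficients.*

(ii) *Every $b$-presented element of $A_0$ is $b'$-regular for all rational $0<b'<b$.*

*Proof.* (i) For large $L\ge1+d\epsilon_0$, the module $C=\{g\in A_0:v_{\epsilon_0}(g)\ge-L\}$ is a normalized $b$-module. Choose a normalized $b$-module $S$ containing $C$ and the given element. Take $M$ as in (4.1).

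Write $\Lambda_w$ for a product of $|w|$ of the operators $\Lambda_i$. Modulo $\pi^M$, the set $S$ is represented by finitely many elements of $A$. By Lemma 2.2, all sufficiently long products send these into $C$. Hence they send $S$ into $C+(S\cap\pi^MA_0)$. Applying (4.1), we obtain $N\ge1$ with
$$\Lambda_wS\subset C+\pi^bS\qquad(|w|=N).$$
Put $\gamma=b/N$ and
$$S_k=C+\sum_{|w|=k}\Lambda_wS,\qquad S'=\sum_{k=0}^{N-1}\pi^{-k\gamma}S_k.$$
Then $S\subset S'\subset\pi^{-b}A_0$. Since $\Lambda_iS_k\subset S_{k+1}$, we have
$$\Lambda_iS'\subset\pi^\gamma S'+\pi^{-b}C.\tag{4.2}$$
A product $\Lambda_i\Lambda_w$ can be regrouped as $\Lambda_{w'}\Lambda_{i'}$ with $|w'|=|w|$. Therefore each $S_k$ is a $b$-module, and so is $S'$.

The subgroup $J_1=\{g\in S':\Lambda_ig\in\pi^bS'\text{ for all }i\}$ has finite index in $S'$. Let $J$ be the union of $J_1$ and a finite set of coset representatives. Each element of $S'$ is a sum of two elements of $J$. Put $y_g=\pi^{2b}g$ for $g\in J$. By (2.2) and (4.2),
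$$y_g=a_g+\pi^{\gamma_g}\sum_ie_i\,(y_{g_i}+y_{g_i'})^\sigma$$
for suitable $g_i,g_i'\in J$. Here $(a_g,\gamma_g)=(0,b)$ for $g\in J_1$. For the finitely many other $g$, we have $a_g\in\pi^bA$ and $\gamma_g=\gamma$. This is the required system.

(ii) Let $f=G_0(y)$ with $y=Q(y^\sigma)$. By Lemma 2.1, choose $\epsilon\le\epsilon_0$ such that $v_\epsilon(G_0)>-\infty$, $v_\epsilon(Q)>0$, and $v_\epsilon(Q_j)\ge b'+d\epsilon$ for all but finitely many $j$. Let $S$ be the closure of
$$\{G(y):\ v_\epsilon(G)\ge0\}.$$
It contains a non-zero scalar multiple of $f$. Modulo any $\pi^M$, we may replace $y$ by an iterate $a$ as in Lemma 3.2. The elements $G(a)$ form a uniformly overconvergent set, which is finite modulo $\pi^M$. So $S$ is compact.

Write $\Lambda[G]$ for the result of applying $\Lambda$ to the coefficients of a series $G$. Then
$$\Lambda(G(y^\sigma))=\Lambda[G](y).\tag{4.3}$$
For $G=\sum G_\alpha Z^\alpha$ with $v_\epsilon(G)\ge0$, we obtain $\Lambda_i(G(y))=\sum_\alpha\Lambda_i[G_\alpha Q^\alpha](y)$, and
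$$v_\epsilon(\Lambda_i[G_\alpha Q^\alpha])\ge v_{\epsilon/q}(G_\alpha)+v_\epsilon(Q^\alpha)-d\epsilon.$$
Outside a finite set of $\alpha$ independent of $G$, the right side is at least $b'$, so the term lies in $\pi^{b'}S$. For each remaining $\alpha$, the coefficient $G_\alpha$ ranges over a $v_{\epsilon/q}$-compact set. By the same estimate, that term lies in finitely many translates of $\pi^{b'}S$. Passing to the closure shows that $S$ is a $b'$-module. □

**Corollary 4.4.** *The set $B_c$ consists of the elements which are $b$-presented for all rational $0<b<c$. It is a $\sigma$-stable ring containing $A_c$, and it does not depend on the choices in* (2.2).

## 5. Difference equations

An arbitrary difference equation need not be contracting. For example, $y^\sigma=y+g$ does not determine $y$ by iteration. The next result eliminates such unknowns by expressing them as overconvergent series in the contracting ones.

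**Proposition 5.1.** *Assume that $A$ has a Dwork operator $\Lambda$ with $\Lambda(1)=1$. Let $y\in A_0^h$ and $z\in A_0^J$ satisfy $v(y)>0$ and*
$$z=Q(y,z^\sigma),\qquad y^\sigma=Uy+Q'(y,z^\sigma).\tag{5.1}$$
*Here $U$ is any $h\times h$ matrix over $A$, the families $Q,Q'$ are uniformly overconvergent of positive valuation, and $v(Q_j)\ge b$ for all but finitely many $j$. Then the coordinates of $y$ and $z$ are $b$-presented.*

*Proof.* Let $\gamma>0$ be a lower bound for $v(y)$, $v(Q)$ and $v(Q')$. Let $\mathcal X$ be the complete metric space of pairs $(Y,\Psi)$ of valuation at least $\gamma$, where $Y$ is an $h$-tuple and $\Psi$ is a $J$-tuple of series in $Z=(Z_j)_{j\in J}$. To such a pair, attach
$$E=\Lambda\big[U(Y\circ\Psi-Y(0))+Q'(Y\circ\Psi,Z)\big],\qquad\Psi^+=Q(Y\circ\Psi,Z).$$
Both have valuation at least $\gamma$. By (3.1), changing the pair by terms of valuation at least $t$ changes $E$ and $\Psi^+$ by terms of valuation at least $t+\gamma$. Thus
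$$(Y,\Psi)\longmapsto(y+E-E(z),\ \Psi^+)$$
is a contraction of $\mathcal X$. Let $(Y,\Psi)$ be its fixed point.

Clearly $Y(z)=y$. Both $z$ and $\Psi(z^\sigma)$ are fixed by the contraction $t\mapsto Q(Y(t),z^\sigma)$. Hence
$$y=Y(z),\qquad z=\Psi(z^\sigma),\qquad v(\Psi_j)\ge v(Q_j).$$
It remains to prove that $(Y,\Psi)$ is uniformly overconvergent.

Put $\Theta=\Lambda\circ U$. By (4.3), (5.1) and $\Lambda(y^\sigma)=y$, we have $E(z)=y-\Theta(Y(0))$. The constant term of the fixed point equation therefore reads
$$Y(0)=\Theta(Y(0))+E(0).$$
Lemma 2.3 shows that $\eta=Y(0)-\Gamma(E(0))$ lies in $A^h$, and $v(\eta)\ge\gamma$. Keeping this vector $\eta$ fixed, we see that our pair is also the fixed point of a second contraction of $\mathcal X$:
$$(Y,\Psi)\longmapsto\big(\eta+\Gamma(E(0))+E-E(0),\ \Psi^+\big).\tag{5.2}$$

Consider the non-empty closed subset of $\mathcal X$ where $v_\epsilon\ge\gamma/2$. On it, we have $v_\epsilon(Y\circ\Psi)\ge0$ and $v_\epsilon(Y\circ\Psi-Y(0))\ge\gamma$. As $\epsilon\to0$, the fixed data $Q,Q',\eta$ satisfy $v_\epsilon\ge\gamma-o(1)$ by Lemma 2.1. The operators $U,\Lambda,\Gamma$ decrease $v_\epsilon$ by $o(1)$, by Lemmas 2.1–2.3. So (5.2) preserves the subset for small $\epsilon$, and its fixed point lies there. □

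*Proof of Theorem 1.2.* By Corollary 4.4, only the last assertion remains. Write $\mathbf f=(f,f^\sigma,\cdots,f^{\sigma^r})$, and use the same notation for other elements. Choose a non-zero polynomial $P=\sum p_\alpha Y^\alpha$ over $B_c$ of least total degree with $P(\mathbf f)=0$. Since the characteristic is zero, some partial derivative $\partial_iP(\mathbf f)$ is non-zero. Put
$$t=\min_iv(\partial_iP(\mathbf f)),\qquad M=t+1,$$
and let $h$ be the largest index attaining the minimum.

Fix a rational $0<b<c$. By Lemma 3.2, write $p_\alpha=a_\alpha+\pi^{2M}\zeta_\alpha$, where $a_\alpha\in A$ and $\zeta=Q^0(\zeta^\sigma)$ is a system of level $b$. Write $f=f_0+\pi^Mg$ with $f_0\in A$ and $v(g)\ge M$. The polynomial
$$\pi^{-t-M}\sum_\alpha(a_\alpha+\pi^{2M}Z_\alpha)(\mathbf f_0+\pi^MG)^\alpha$$
in $G=(G_0,\cdots,G_r)$ and the $Z_\alpha$ vanishes at $(\mathbf g,\zeta)$. By Taylor's formula, it is congruent modulo $\pi$ to $\sum_i\pi^{-t}\partial_iP(\mathbf f)G_i$. In particular, its coefficients lie in $A$.

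Pass to a principal open subset $X'$ on which the coefficient of $G_h$ is invertible. By (2.2), we may also arrange that some $\Lambda_i(1)$ is invertible. Then $\Lambda=\Lambda_i(1)^{-1}\Lambda_i$ satisfies $\Lambda(1)=1$. Over $X'$, the equation becomes
$$g^{\sigma^h}=\sum_{i<h}u_ig^{\sigma^i}+e,\qquad e=E_0(\mathbf g,\zeta),\tag{5.3}$$
where $u_i\in A'$ and $E_0$ is a polynomial over $A'$ with $v(E_0)>0$.

For a small rational $\delta>0$, put
$$y_i=g^{\sigma^i}\ \ (0\le i<h),\qquad z_i=\pi^{(i+1)\delta}g^{\sigma^{h+i}}\ \ (0\le i\le r-h),$$
and let $z$ consist of the $z_i$ and $\zeta$. In $E_0$, substitute
$$g^{\sigma^h}=\sum u_iy_i+e,\qquad g^{\sigma^{h+i+1}}=\pi^{-(i+1)\delta}z_i^\sigma,\qquad\zeta=Q^0(\zeta^\sigma).$$
If $\delta$ is small enough, we obtain $e=E_1(e,y,z^\sigma)$ with $E_1$ uniformly overconvergent and $v(E_1)>0$. Solve this for $e$ by iteration from $0$. For small $\epsilon$, all iterates satisfy $v_\epsilon\ge0$. Hence $e=E_2(y,z^\sigma)$, with $E_2$ uniformly overconvergent and $v(E_2)>0$. We now have
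$$z_0=\pi^\delta\Big(\sum u_iy_i+E_2\Big),\qquad z_i=\pi^\delta z_{i-1}^\sigma\ \ (i>0),\qquad\zeta=Q^0(\zeta^\sigma),$$
$$y_i^\sigma=y_{i+1}\ \ (i<h-1),\qquad y_{h-1}^\sigma=\sum u_iy_i+E_2.$$
The second line is absent if $h=0$.

These equations have the form (5.1). Since $g=y_0$ if $h>0$ and $g=\pi^{-\delta}z_0$ if $h=0$, the element $f$ is $b$-presented over $X'$. By Theorem 4.3, it is $b'$-regular over $X'$ for every $b'<b$. By Lemma 4.2, the same holds over $X$. As $b<c$ was arbitrary, $f\in B_c$. □

## 6. The trace formula

Fix $b$, and recall that $H_n\subset W_n$ is the ring of two-sided $b$-presented elements. For a square matrix $F$ over $W_n\otimes K$ and a constructible set $V\subset\mathbf A^n$, define $L(F/V,T)$ and $L_s(F/V,T)$ as in (2.1). The lifting of a point now sends each $x_i^{1/q^N}$ to its usual Teichmüller value.

**Theorem 6.1.** *If $F$ is a square matrix over $H_n$, then $L(F/V,T)$ is meromorphic in $|T|_\pi<p^b$.*

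We need Good's formula [7]. Here $[t^a]$ denotes a coefficient.

**Lemma 6.2.** *Let $\Phi$ be a polynomial self-map of an affine space, with coefficients in $\mathfrak mR_m$. Let $t_0$ be its unique integral fixed point. For every polynomial $g$,*
$$g(t_0)=\sum_a[t^a]\big(g\,\det(I-\Phi')\,\Phi^a\big).$$

*Proof.* Put $g_1=g\det(I-\Phi')$. The sum is the trace of the completely continuous operator $f\mapsto g_1\cdot(f\circ\Phi)$ on the Tate algebra [16]. In the orthonormal basis $(t-t_0)^a$, this operator is block triangular by degree. Its trace is therefore
$$g_1(t_0)\sum_{k\ge0}\mathrm{Tr}\,\mathrm{Sym}^k\Phi'(t_0)=g(t_0).\qquad\square$$

*Proof of Theorem 6.1.* The indicator function of $V$ is an integral combination of indicator functions of sets $\{\bar g\ne0\}$. We have
$$L(F/\{\bar g\ne0\},T)=L([\bar g]^{q-1}F/\mathbf A^n,T),$$
and $[\bar g]\in H_n$ by Lemma 3.4. So we may take $V=\mathbf A^n$. This is a disjoint union of coordinate tori, and setting a coordinate equal to zero maps $H_n$ to $H_{n-1}$. It thus suffices to treat $V=\mathbf G_m^n$.

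Applying a power of $\sigma$ does not change the L-function. By Lemma 3.2, we may therefore write
$$F=F(x;y^{\sigma^{-1}},y^\sigma),\qquad y=Q(x;y^{\sigma^{-1}},y^\sigma),$$
where $F(x;w,z')$ and $Q(x;w,z')$ are uniformly overconvergent series over $R[x]^\dagger$, and $Q$ has level $b$. Fix $0<\delta<b/2$. By Lemma 2.1, there are $\epsilon>0$, a finite set $J_0\subset J$ and numbers $\gamma_j>0$ with
$$v_\epsilon(F)\ge-\delta,\qquad v_\epsilon(Q_j)\ge\gamma_j,\qquad\gamma_j=b-\delta\ \ (j\notin J_0).\tag{6.1}$$
In the first three steps, we assume that $J$ is finite of even cardinality and that $F,Q$ are polynomials.

*Step 1: the Jacobian.* Fix $m\ge1$ and a point $x$ whose coordinates are $(q^m-1)$-th roots of unity. Introduce $J$-tuples of variables $z_i,w_i$ for $i\in\mathbf Z/m\mathbf Z$. Let $(i)$ denote evaluation at $(x^{q^i};w_i,z_{i+1})$. Let $\Phi$ be the map whose $z_i$-component and $w_{i+1}$-component are both $Q(i)$. Its fixed point is
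$$z_i=y(x^{q^i}),\qquad w_i=y(x^{q^{i-1}}).$$
At this point, $F(i)$ is the value of $F^{\sigma^i}$ at $x$.

Consider the form
$$\omega=\bigwedge_{j\in J}(dz_j-dQ_j)\wedge\bigwedge_{j\in J}(dw'_j-dQ_j),$$
where $dQ_j$ is taken in the variables $w,z'$. For a subset $I$ of the symbols $dz_j,dw_j$, let $e_I$ be their exterior product. Let $e_I^*$ be the product of the other symbols, signed so that $e_I^*\wedge e_I=\mathrm{vol}$, where $\mathrm{vol}=\bigwedge dz_j\wedge\bigwedge dw_j$. Using a prime for the same forms in $z',w'$, write
$$\omega=\sum_{|I|=|I'|}D_{I,I'}(x;w,z')\ e_I\wedge(e_{I'}^*)'.$$
The symbols $dz_j$ and $dw_j'$ each occur in only one factor of $\omega$. When one of them is missing from a term, that factor contributes $dQ_j$. Thus
$$v_\epsilon(D_{I,I'})\ge\sum_{dz_j\notin I}\gamma_j+\sum_{dw_j\in I'}\gamma_j.\tag{6.2}$$

Let $\omega_i$ be $\omega$ at $x^{q^i}$, with $(z,w,z',w')=(z_i,w_i,z_{i+1},w_{i+1})$. As $|J|$ is even,
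$$\omega_0\wedge\cdots\wedge\omega_{m-1}=\det(I-\Phi')\bigwedge_i\mathrm{vol}_i.$$
A non-zero term on the left requires $I_{i+1}\subset I'_i$ for every $i$. Comparing cardinalities around the cycle gives $I_{i+1}=I_i'$. Since $e_I\wedge e_I^*=(-1)^{|I|}\mathrm{vol}$, we obtain
$$\det(I-\Phi')=\sum_k(-1)^k\,\mathrm{Tr}\big(D_k(0)\cdots D_k(m-1)\big),\tag{6.3}$$
where $D_k=(D_{I,I'})_{|I|=|I'|=k}$.

*Step 2: the determinant formula.* Apply Lemma 6.2 to $g=\mathrm{Tr}(F(0)\cdots F(m-1))$ and insert (6.3). If $a=(\alpha_i,\beta_i)_i$, then
$$t^a=\prod_iw_i^{\beta_i}z_{i+1}^{\alpha_{i+1}},\qquad\Phi^a=\prod_iQ(i)^{\alpha_i+\beta_{i+1}}.$$
The variables $w_i,z_{i+1}$ occur only in the factors evaluated at $(i)$. So each coefficient is a product over $i$ of polynomials in $x^{q^i}$.

Now sum over $x$. A monomial $\prod_ix^{q^i\nu_i}$ contributes $(q^m-1)^n$ if $\sum_{i=0}^{m-1}q^i\nu_i\equiv0\pmod{q^m-1}$, and zero otherwise. As in Dwork's trace formula, this congruence holds exactly when $\nu_i=qu_{i+1}-u_i$ for a cyclic sequence $u_i\in\mathbf N^n$, and the sequence is unique.

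Define a matrix $\mathcal M_k$ with indices $\lambda=(u,\alpha,\beta,I,l)$, where $u\in\mathbf N^n$, $\alpha,\beta\in\mathbf N^J$, $|I|=k$, and $l$ indexes the rows of $F$, by
$$\mathcal M_k(\lambda,\lambda')=[x^{qu'-u}w^\beta z'^{\alpha'}]\ F_{l,l'}D_{I,I'}Q^{\alpha+\beta'}.$$
We have proved
$$\sum_x\mathrm{Tr}\,(FF^\sigma\cdots F^{\sigma^{m-1}})(x)=(q^m-1)^n\sum_k(-1)^k\,\mathrm{Tr}\,\mathcal M_k^m.$$
Step 3 shows that $\mathcal M_k$ has a Fredholm determinant. Let $\Delta_+(T)$ and $\Delta_-(T)$ be the products of $\det(I-T\mathcal M_k)$ over even and odd $k$, respectively. Both lie in $1+TR[[T]]$, and
$$L(F/\mathbf G_m^n,T)=\prod_{i=0}^n\left(\frac{\Delta_-(q^iT)}{\Delta_+(q^iT)}\right)^{(-1)^{n-i}\binom ni}.\tag{6.4}$$

*Step 3: a uniform estimate.* By (6.1) and (6.2), we have $v(\mathcal M_k(\lambda,\lambda'))\ge\rho(\lambda)+\kappa(\lambda')$, where
$$\rho(\lambda)=-\delta-\epsilon|u|+\sum_j\gamma_j\alpha_j+\sum_{dz_j\notin I}\gamma_j,$$
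$$\kappa(\lambda)=q\epsilon|u|+\sum_j\gamma_j\beta_j+\sum_{dw_j\in I}\gamma_j.$$
The weight $\mu=\rho+\kappa$ tends to infinity. So $\mathcal M_k$ is diagonally conjugate to a completely continuous matrix. The valuation of a principal minor is at least the sum of $\mu$ over its indices.

We always have $\mu\ge-\delta$. Suppose $\mu(\lambda)<b-2\delta$. Then each $j\notin J_0$ satisfies
$$\alpha_j=\beta_j=0,\qquad dz_j\in I,\qquad dw_j\notin I.$$
Moreover, $u$ and the remaining $\alpha_j,\beta_j$ are bounded. Hence the number of such $\lambda$, over all $k$, is at most a constant $C$ which does not depend on $J-J_0$. Therefore
$$v([T^i]\Delta_\pm)\ge(b-2\delta)i-bC.\tag{6.5}$$

*Step 4: passage to the limit.* Return to general $F,Q,J$, and fix $M$. Delete all monomials in $x,w,z'$ whose coefficients are divisible by $\pi^M$. Then $F$ and each $Q_j$ become polynomials.

Say that $j$ leads to $j'$ if a variable of index $j'$ occurs in $Q_j$. Choose $N$ with $Nv(Q)\ge M$. Keep $J_0$ and the finitely many indices reached in at most $N$ steps from those occurring in $F$. Set all other variables equal to zero. If necessary, add one index with $Q_j=0$ to make the cardinality even.

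The truncated data satisfy (6.1). By the contraction property, they define a matrix congruent to $F$ modulo $\pi^M$. So their L-functions tend coefficientwise to that of $F$ as $M\to\infty$. Since $R[[T]]$ is compact for coefficientwise convergence, the corresponding $\Delta_\pm$ converge along a subsequence. The limits satisfy (6.4) and (6.5). Thus $L(F/\mathbf G_m^n,T)$ is meromorphic in $|T|_\pi<p^{b-2\delta}$. Let $\delta\to0$. □

## 7. Slope decomposition

We use the slope decomposition over a perfect field, see [12] and [13, Chapter 14]. Let $k\supset\mathbf F_q$ be perfect and put $\mathcal O=W(k)\otimes_{W(\mathbf F_q)}R$. A finite dimensional space over $\mathcal O\otimes K$ with a $\sigma$-linear endomorphism $\phi$ is the direct sum of a nilpotent part and of parts of distinct rational slopes $s_i$. After enlarging $R$, the part of slope $s_i$ has a lattice on which $\pi^{-s_i}\phi$ is bijective.

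**Theorem 7.1.** *Let $F$ be an $r\times r$ matrix over $H_n\otimes K$, and let $V\subset\mathbf A^n$ be constructible. Then $L_s(F/V,T)$ is meromorphic in $|T|_\pi<p^{s+b}$.*

*Proof.* By induction on $\dim V$, we may assume that $V$ is irreducible and locally closed, and it suffices to treat one non-empty open subset of $V$.

Let $k$ be the perfect closure of the function field of $V$. List the elements of this countable function field as $\bar x_1,\bar x_2,\cdots$, beginning with the $n$ coordinates. The assignments $x_i\mapsto[\bar x_i]$ define compatible $\sigma$-equivariant maps $W_m\to\mathcal O$. Let $\mathcal H$ be the union of the images of the rings $H_m$. It contains all Teichmüller representatives, so it is dense in $\mathcal O$.

Suppose that $f\in H_m$ maps into $\mathfrak m\mathcal O$. Then $[\bar f]$ maps to zero, and $f-[\bar f]\in\mathfrak mH_m$ by Lemmas 3.2 and 3.4. Thus
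$$\mathcal H\cap\mathfrak m\mathcal O=\mathfrak m\mathcal H.$$
An element of $\mathcal H$ of valuation zero is therefore a Teichmüller unit times an element of $1+\mathfrak m\mathcal H$. It is invertible by Lemma 3.2. So $\mathcal H$ is a discrete valuation ring, and $\mathcal E=\mathcal H\otimes K$ is a dense $\sigma$-stable subfield of $\mathcal O\otimes K$.

Suppose that the $\sigma$-linear map defined by $F$ over $\mathcal O\otimes K$ is not nilpotent, and let $s_1$ be its least slope. The slope decomposition gives an invertible matrix $P$ such that
$$\pi^{-s_1}P^{-1}FP^\sigma=\begin{pmatrix}F_{11}&F_{12}\\F_{21}&F_{22}\end{pmatrix},$$
where $F_{11}$ is invertible over $\mathcal O$ and the other blocks have positive valuation. On the nilpotent part, this is achieved by rescaling a triangular basis. These conditions are open in $P$, so we can take $P\in\mathrm{GL}_r(\mathcal E)$.

We now solve Dwork's Riccati equation [4]:
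$$t(F_{11}+F_{12}t^\sigma)=F_{21}+F_{22}t^\sigma.\tag{7.1}$$
Lift $F_{21}$, $F_{22}$ and $F_{11}^{-1}F_{12}$ to some $\mathfrak mH_m$, and lift $F_{11}^{-1}$ to $H_m$. Lemma 3.3 then gives a solution $t$ over $\mathfrak m\mathcal H$. The further change of basis $\begin{pmatrix}I&0\\t&I\end{pmatrix}$ produces
$$\begin{pmatrix}F_{11}+F_{12}t^\sigma&F_{12}\\0&F_{22}-tF_{12}\end{pmatrix}.$$
By induction on $r$, we obtain $P\in\mathrm{GL}_r(\mathcal E)$ such that $P^{-1}FP^\sigma$ is block triangular with diagonal blocks
$$\pi^{s_1}U_1,\ \cdots,\ \pi^{s_l}U_l,\ N.$$
Here each $U_i$ is invertible over $\mathcal H$, and $NN^\sigma\cdots N^{\sigma^{r-1}}=0$.

For a large $m\ge n$, lift the matrices $U_i^{\pm1}$ to $H_m$, and lift $P^{\pm1}$ and $N$ to $H_m\otimes K$. Let $V'\subset V$ be the open set where $\bar x_1,\cdots,\bar x_m$ are regular. These functions embed $V'$ in $\mathbf A^m$.

An element of the kernel of $W_m\to\mathcal O$ vanishes at the lifting of every point of $V'$, because all its Teichmüller digits vanish on $V'$. So the matrix identities above hold at every such point. Comparing Euler factors gives
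$$L_s(F/V',T)=\prod_{s_i=s}L(U_i/V',\pi^sT).$$
Theorem 6.1 finishes the proof. □

*Proof of Theorem 1.3.* Fix a rational $0<b<c$. Apply Lemma 3.4 to $\Sigma_i=\sigma(X_i)$ and the residue class of $(x_1,\cdots,x_n)$. We obtain $\xi\in H_n^n$ and a $\sigma$-equivariant homomorphism
$$\iota:R\langle X_1,\cdots,X_n\rangle\longrightarrow W_n,\qquad X_i\longmapsto\xi_i.$$
Let $\bar x\in X\subset\mathbf A^n$ have degree $d$. The composite of $\iota$ with evaluation at $\bar x$ lifts $\bar x$ and is invariant under $\sigma^d$. By uniqueness of Teichmüller liftings, it factors through $A_0$ and is the lifting used in (2.1); see [19, Lemma 9.1].

By Theorem 4.3(i), each entry of the matrix of $\phi$ has the form $\pi^{-2b}(y_j+y_{j'})$, for one system of level $b$ with finitely many distinct coefficients. Lift these coefficients to $R[X]^\dagger$, preserving their valuations. The lifted system has a solution $\tilde y$ over $R\langle X\rangle$, which maps to $y$.

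By Lemma 3.2, write $\xi=a+\pi Q^1(w^*)$, where $w$ solves a two-sided system of level $b$ and $Q^1$ consists of $n$ of its equations. Substitute $a+\pi Q^1$ for $X$ in the finitely many lifted coefficients. The resulting series are uniformly overconvergent: the coefficients are overconvergent, and, after a fixed power of $\sigma$, we have $v_\epsilon(a+\pi Q^1)\ge-o(1)$. Their valuations have not decreased. Hence $(w,\iota(\tilde y))$ solves a two-sided system of level $b$.

The entries $\pi^{-2b}\iota(\tilde y_j+\tilde y_{j'})$ thus form a matrix $F$ over $H_n\otimes K$ which has the same Euler factors as $\phi$ at all points of $X$. Apply Theorem 7.1 and let $b\to c$. □

This completes the proof of Theorem 1.1.

## 8. Higher powers and sharpness

For $k\ge1$, let $L_s(\phi^k,T)$ be obtained from (2.1) by replacing $1-\alpha T^d$ with $1-\alpha^kT^d$. Wan's decomposition formula [19, (8.3)] states that
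$$L_s(\phi^k,T)=\prod_{j\ge1}L_{ks}(\mathrm{Sym}^{k-j}\phi\otimes\wedge^j\phi,T)^{(-1)^{j-1}j}.$$
Since $B_c$ is a ring, Theorem 1.3 applies to each factor.

**Corollary 8.1.** *Under the hypotheses of Theorem 1.1, the function $L_s(\phi^k,T)$ is meromorphic in $|T|_\pi<p^{ks+c}$ for every $k\ge1$.*

The sharpness of Theorem 1.1 comes from examples of the type found by Wan [17]. We include an argument which works for every $R$ and $c$.

**Proposition 8.2** (after Wan). *Let $0<c<\infty$, and take $\mathbf G_m$ with $\sigma(X)=X^q$. There is a unit $f\in A_c$ such that $L(f,T)$ is not meromorphic in any disk of radius greater than $p^c$.*

*Proof.* Choose an infinite set of positive integers prime to $p$ on which $k\mapsto\lceil ck\rceil$ is injective. For each subset $E$, put
$$f_E=1+\sum_{k\in E}\pi^{\lceil ck\rceil}X^{q^k-1},\qquad S_E(T)=T\frac{d}{dT}\log L(f_E,T).$$
Suppose that every $L(f_E,T)$ continues to a larger disk. Its zeros and poles satisfy $|T|_\pi\ge1$. So there are a rational $c'>c$, integers $d,C$, and an integral polynomial $P_E$ of degree at most $d$ with $P_E(0)=1$, such that
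$$v([T^m]P_ES_E)\ge c'm-C\quad\text{for all }m.$$
Uncountably many $E$ share the same triple $(c',d,C)$. Among them are pairs $E,E'$ whose first difference occurs at an arbitrarily large $k$. For such a pair,
$$[T^m](S_E-S_{E'})\equiv\pm m\,\pi^{\lceil ck\rceil}\sum_{x^{q^m-1}=1}x^{q^k-1}\pmod{\pi^{\lceil ck\rceil+1}}.$$
The sum vanishes unless $m$ divides $k$, and it is a unit for $m=k$. If $k>4d$, it follows that $[T^k]P_EP_{E'}(S_E-S_{E'})$ has valuation exactly $\lceil ck\rceil$. But its valuation is at least $c'(k-d)-C$. This is impossible for large $k$. □

For rational $s\ge0$, the module $\pi^sf$ shows that the radius $p^{s+c}$ cannot be increased. Theorem 1.1 also gives a transcendence statement: the series $f$ satisfies no non-trivial polynomial difference equation over any $A_{c'}$ with $c'>c$.

Although the radius is sharp, we have proved only that regularity is a sufficient condition. We do not know whether it can be replaced by the weakest possible hypothesis on a coefficient ring.

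**Question 8.3.** *Let $B$ be a $\sigma$-stable ring between $A$ and $A_0$ over which every finite rank $\sigma$-module has a meromorphic total L-function. Are the pure slope L-functions of these modules meromorphic as well?*
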